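# Depth, size and shape of the convection beneath salt polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polygonal ridges of dry salt lakes have been attributed to convection in the soil beneath the crust. The theory behind this proposal rests on linear stability and on simulations of a shallow layer. Here we derive laws that hold for every three-dimensional, horizontally periodic solution of the same model, at every Rayleigh number Ra. We prove that a deep lake confines its plumes and that its mean surface salinity flux vanishes, as had been conjectured. We bound the size of the flow in terms of Ra, the lake depth $h$ and the flux. When the flux is proportional to Ra, the root-mean-square wavenumber is of order $(\mathrm{Ra}/h)^{1/2}$. When the crust survives, the polygon-scale salinity contrast is at most of order $\mathrm{Ra}^{-1/2}$, up to a logarithm. Finally, we prove that steady polygonal ridge patterns exist, although the hexagons that extend below the onset of convection have the opposite polarity.

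## I. Introduction

Salt pans on several continents are tiled by ridges a meter or two apart. Lasser et al. [1] proposed that these ridges record groundwater convection. Evaporation leaves heavy brine beneath the crust, the brine sinks in sheets, and salt precipitates fastest above the sheets. They supported this picture with field measurements, analogue experiments and simulations.

The simulations reached $\mathrm{Ra}=10^3$, in layers 10 or 20 boundary-layer thicknesses deep. The field sites reach $\mathrm{Ra}\approx10^5$, and the aquifer at Owens Lake is at least a thousand such thicknesses deep. The distinction matters, because the floor of a simulation removes any excess salt that reaches it. In a deep lake that salt accumulates and weakens the buoyancy that drives the flow.

Here we treat the full nonlinear equations at any depth, including infinite depth, and at any Ra. We will establish how far the plumes penetrate, how their size is tied to the salt flux, how strong a pattern can lie beneath a lasting crust, and which polygons appear at onset. All results are analytical.

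## II. Phenomenology of salt-lake convection

A convective theory of salt polygons should determine (a) whether a deep lake settles into a state in which the crust can grow, (b) the size of the flow, (c) the salinity contrast beneath the polygons and (d) whether the downwellings form a closed network.

The linear problem goes back to Wooding [2]. The salt-rich boundary layer loses stability at $\mathrm{Ra_c}\simeq14.35$, with wavenumber $a_c\simeq0.759$ [3–5]. Energy methods exclude convection below $\mathrm{Ra}\simeq8.59$ [3], and computations find subcritical convection in between [6]. The strongly nonlinear regime has been explored by simulation, in two dimensions [4] and in three [1,7].

On question (a), Ref. [1] argued that plumes of spacing $\Lambda$ mix over a depth of order $\mathrm{Ra}\,\Lambda^2$, so that the mean salinity flux should vanish in a deep lake. The argument assumes a fixed spacing and a statistically steady state, and the limit lay beyond the simulations. On (b), Refs. [1,4] reported a dominant wavenumber near $a_c$ that is insensitive to Ra, and Ref. [1] found no change on doubling $h$. On (c) and (d) the evidence is numerical and observational.

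Our starting point is a set of integral budgets. These are familiar for porous convection without throughflow [8,9], as are their transient versions for gravitational fingering [10,11]. The additional steps here are a weighted functional that confines the plumes, a weighted form of Darcy's law that localizes the budget near the crust, and a closed form for the hexagonal resonance.

## III. Exact laws for convection beneath a salt crust

### A. Governing equations

We use the scaling of Ref. [1]. Velocities are in units of the evaporation rate $E$, and lengths in units of $L=\varphi D/E$, for porosity $\varphi$ and diffusivity $D$. Let $y$ be depth and $\mathbf u$ the velocity relative to the uniform upward flow, with downward component $v$. The relative salinity $S$ obeys

$$
S_t-S_y+\mathbf u\cdot\nabla S=\nabla^2S,\qquad \mathbf u=-\nabla p+\mathrm{Ra}\,S\,\hat{\mathbf y},\qquad \nabla\cdot\mathbf u=0. \tag{1}
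$$

We impose $S=1$, $v=0$ at $y=0$ and $S=v=0$ at $y=h$. For a *deep lake*, $h=\infty$, the second pair become decay conditions. All fields, including $p$, are horizontally periodic, with smallest nonzero wavenumber $k_0$. Solutions exist for all time and satisfy $0\le S\le1$ (Appendix A).

We write $\langle\cdot\rangle$ for a horizontal mean and $\theta=S-\langle S\rangle$. An unmarked integral $\int$ is the depth integral of a horizontal mean, and $[\![\cdot]\!]$ is a long-time average.

For each horizontal Fourier mode, of wavenumber $k>0$, Darcy's law gives

$$
(k^2-\partial_y^2)v_{\mathbf k}=\mathrm{Ra}\,k^2\theta_{\mathbf k}, \tag{2}
$$

and $\langle v\rangle=0$. For a component $\hat\theta\sin\mu y$, it follows that $\hat v=\mathrm{Ra}\,k^2\hat\theta/(k^2+\mu^2)$ and $|\hat{\mathbf u}|^2=\mathrm{Ra}^2k^2|\hat\theta|^2/(k^2+\mu^2)$. Summing over components, with $\nabla_\perp$ the horizontal gradient,

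$$
\int|\mathbf u|^2=\mathrm{Ra}\!\int v\theta\le\mathrm{Ra}^2\!\int\theta^2,\qquad
4\!\int v_y^2\le\int|\nabla\mathbf u|^2=\mathrm{Ra}^2\!\int|\nabla_\perp S|^2. \tag{3}
$$

The salinity flux into the crust is $J=1+S_y|_{y=0}$, with horizontal mean $j(t)$. The salt inventory is $m(t)=\int S$. The loss through the floor is $b(t)=-\langle S_y\rangle|_{y=h}\ge0$, which is zero in a deep lake.

Let $\rho(y)$ be a bounded weight and $R(y)=\int_0^y\rho\,dy'$. Multiplying Eq. (1) by $1$, $S$ and $R$ in turn and integrating gives

$$
\dot m=-j-b,\qquad \frac{d}{dt}\int\frac{S^2}{2}=\frac12-j-\int|\nabla S|^2, \tag{4}
$$

$$
\frac{d}{dt}\int RS=\int\rho\,(v\theta-S-S_y)-R(h)\,b. \tag{5}
$$

We will describe the long-time state by

$$
F=-[\![j]\!],\qquad M=[\![m]\!].
$$

Thus $F$ is the net rate at which convection and diffusion draw salinity away from the crust. Products such as $Fh$ and $R(h)b$ are understood to be zero when $h=\infty$.

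### B. Plume depth and salt flux

**Result 1.** *Let*

$$
\beta=\mathrm{Ra}/k_0^2,\qquad \ell=2\beta+2+2/k_0 .
$$

*If $\ell\ln2<h\le\infty$, every solution satisfies*

$$
\int e^{y/\ell}S(t)\le11\ell+3e^{-t/2\ell}\int e^{y/\ell}S(0). \tag{6}
$$

*In a deep lake, $T^{-1}\int_0^Tj\,dt=O(1/T)$, and so $F=0$. At finite depth,*

$$
0\le F\le\frac{5}{4\,(e^{h/\ell}-2)}. \tag{7}
$$

The proof is in Appendix B. For a square box of side $\Lambda$ we have $\beta=\mathrm{Ra}\,\Lambda^2/4\pi^2$. The depth scale anticipated in Ref. [1] is therefore a rigorous upper bound, and no steadiness needs to be assumed. The appendix also shows that confinement persists when the crust modulates the evaporation rate, as proposed in Refs. [1,4].

Since the integrals differentiated in Eqs. (4) and (5) remain bounded, we may now average those equations at any depth $h$. This gives $[\![b]\!]=F$ and

$$
[\![\textstyle\int\rho\,v\theta]\!]=F\,R(h)+[\![\textstyle\int\rho\,(S+S_y)]\!]. \tag{8}
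$$

The second of Eqs. (4), and the choice $\rho=1$ in Eq. (8), give two sum rules:

$$
\mathcal D\equiv[\![\textstyle\int|\nabla S|^2]\!]=F+\tfrac12,\qquad
W\equiv[\![\textstyle\int v\theta]\!]=Fh+M-1. \tag{9}
$$

In a deep lake, then, the dissipation is exactly $1/2$ and the mean surface gradient is exactly $1$, however vigorous the flow.

### C. Convective dynamics and scale selection

For a convecting state ($W>0$), we measure the size of the flow by its root-mean-square wavenumber $a$:

$$
a^2=\frac{[\![\int|\nabla\mathbf u|^2]\!]}{[\![\int|\mathbf u|^2]\!]}=\frac{\mathrm{Ra}\,\mathcal D_\perp}{W},\qquad \mathcal D_\perp=[\![\textstyle\int|\nabla_\perp S|^2]\!]. \tag{10}
$$

By Eq. (3), $a^2\ge\mathcal D_\perp/[\![\int\theta^2]\!]$. Hence $a$ is at least the mean wavenumber of the depth-integrated salinity spectrum, and in particular $a\ge k_0$.

**Result 2.** *(i) Every convecting state satisfies*

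$$
a^2\le\mathrm{Ra}\,\frac{F+1/2}{Fh+M-1}. \tag{11}
$$

*In a deep lake this gives*

$$
M\le1+\frac{\mathrm{Ra}}{2a^2}\le1+\frac\beta2. \tag{12}
$$

*In a lake of finite depth $h>\mathrm{Ra}/a^2$, it gives $F\le(a^2+\mathrm{Ra}/2)/(a^2h-\mathrm{Ra})$.*

*(ii) If $2\le h<\infty$ and $F\ge1$, then*

$$
0.7\,\frac{F}{\mathrm{Ra}}\sqrt{\frac{\mathrm{Ra}}{h}}\;\le\;a\;\le\;\sqrt{\frac{3\,\mathrm{Ra}}{h}}. \tag{13}
$$

*(iii) In a deep lake, define $a_T$ as in Eq. (10) but with averages over $0\le t\le T$, and put $\beta_T=\mathrm{Ra}/a_T^2$. Then*

$$
m(T)\le2\beta_T+\Big[(2+\beta_T)\,T+2\!\int yS(0)\Big]^{1/2}. \tag{14}
$$

Part (i) follows from Eqs. (9) and (10), since $\mathcal D_\perp\le\mathcal D$ and $M\ge0$.

For part (ii), the hypotheses and $0\le M\le h$ give $\mathcal D\le3F/2$ and $Fh/2\le W\le2Fh$. The upper bound follows at once. For the lower bound, let $\rho=1$ on $0<y<\delta=2/F$ and $\rho=0$ below. The right side of Eq. (8) is then at least $F\delta-1=1$.

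Both $v$ and $\theta$ vanish at the surface, and any such function obeys $\int_0^\delta g^2\,dy\le(2\delta/\pi)^2\int_0^\delta g_y^2\,dy$. With Eq. (3) and the Cauchy–Schwarz inequality,

$$
1\le\frac{4\delta^2}{\pi^2}\,[\![\textstyle\int v_y^2]\!]^{1/2}\,[\![\textstyle\int\theta_y^2]\!]^{1/2}\le\dfrac{8\,\mathrm{Ra}}{\pi^2F^2}\,(\mathcal D_\perp\mathcal D)^{1/2}.
$$

Consequently

$$
a^2\ge\frac{\pi^4F^4}{64\,\mathrm{Ra}\,\mathcal DW}\ge\frac{\pi^4F^2}{192\,\mathrm{Ra}\,h},
$$

and $\pi^4/192>0.7^2$.

For part (iii), Eqs. (4) with $b=0$ give

$$
\int_0^T\!dt\int|\nabla S|^2=\frac T2+\Big[m-\int\frac{S^2}2\Big]_0^T\le\frac T2+m(T).
$$

By Eq. (3), the time integral of $\int v\theta$ is at most $\beta_T$ times this quantity. Also $\int yS\ge m^2/2$, because $0\le S\le1$. Integrating Eq. (5) with $\rho=1$ therefore yields

$$
\tfrac12m(T)^2\le\int yS(0)+T+\beta_T\big[\tfrac T2+m(T)\big].
$$

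Solving this quadratic inequality proves Eq. (14).

The width of the box does not appear in Eqs. (11), (13) or (14). These equations show that **the size $a^{-1}$ and a nonzero flux $F$ cannot both be independent of depth**. If the flux is proportional to Ra, as reported for one-sided convection without throughflow [12], Eq. (13) fixes $a$ at order $(\mathrm{Ra}/h)^{1/2}$. The same exponent is seen in simulations of two-sided convection [13].

In a deep lake, Eq. (14) leaves two alternatives, however wide the lake is. If $a_T$ stays bounded away from zero, the mean flux tends to zero. If the lake keeps absorbing salt at a fixed mean rate, the flow must coarsen at least as fast as $a_T\propto T^{-1/2}$.

### D. Salinity contrast beneath the crust

The preceding bounds involve the whole depth of the flow, whereas the crust responds to the brine just below it. For a mode of wavenumber $k$, we define a near-surface amplitude by

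$$
\Theta_{\mathbf k}=\int_0^h\chi_k\theta_{\mathbf k}\,dy,\qquad
\chi_k=k^2\Big[ye^{-ky}-he^{-kh}\frac{\sinh ky}{\sinh kh}\Big].
$$

For $h=\infty$ the second term is absent, and $\chi_k$ is a weight of unit integral that peaks at depth $1/k$. The root-mean-square contrast $C$ in all patterns coarser than a chosen wavenumber $k_*$ is given by

$$
C^2=\Big[\!\!\Big[\sum_{0<k\le k_*}|\Theta_{\mathbf k}|^2\Big]\!\!\Big].
$$

**Result 3.** *For every solution and every $k_*>0$,*

$$
C^2\le\frac{2}{\mathrm{Ra}}\Big[F\ln(1+2k_*h)+\ln(1+2k_*M)\Big]. \tag{15}
$$

*Here $M\le h$ at finite depth, while $F=0$ and $M\le1+\beta/2$ in a deep lake.*

To prove this we take $\rho=1/(y+d)$ with $d=1/(2k_*)$. Weights of this kind have been used for convection at infinite Prandtl number [14]. Multiply Eq. (2) by $\rho\,v_{\mathbf k}^*$ and integrate by parts. Since $\rho'=-\rho^2$ and $\rho''=2\rho^3$, the derivative terms form a square:

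$$
\mathrm{Ra}\;\mathrm{Re}\!\int_0^h\!\rho\,\theta_{\mathbf k}v_{\mathbf k}^*\,dy=\int_0^h\!\rho\Big(|v_{\mathbf k}|^2+\frac{|v_{\mathbf k}'-\rho v_{\mathbf k}|^2}{k^2}\Big)dy. \tag{16}
$$

Summing over modes gives $\int\rho v^2\le\mathrm{Ra}\int\rho\,v\theta$.

Next we bound the right side of Eq. (8). Integration by parts gives $\int\rho S_y=-1/d+\int\rho^2S\le0$. Because $\rho$ decreases and $0\le S\le1$, we also have $\int\rho S\le\ln(1+m/d)$. The logarithm is concave, so

$$
[\![\textstyle\int\rho v^2]\!]\le\mathrm{Ra}\,\big[F\ln(1+h/d)+\ln(1+M/d)\big]. \tag{17}
$$

Finally, $\chi_k$ vanishes at both boundaries and satisfies $(k^2-\partial_y^2)\chi_k=2k^3e^{-ky}$. Equation (2) then gives $\Theta_{\mathbf k}=(2k/\mathrm{Ra})\int_0^he^{-ky}v_{\mathbf k}\,dy$. By Cauchy–Schwarz,

$$
|\Theta_{\mathbf k}|^2\le\frac{1+2kd}{\mathrm{Ra}^2}\int_0^h\rho\,|v_{\mathbf k}|^2\,dy.
$$

Since $1+2kd\le2$ for $k\le k_*$, summing and using Eq. (17) proves Eq. (15).

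At finite depth, Eq. (15) implies $1+F\ge\mathrm{Ra}\,C^2/[2\ln(1+2k_*h)]$. Near-surface cells that keep both their size and their contrast as Ra increases therefore require a flux proportional to Ra.

### E. Polygons at onset

We now turn to the shape of the pattern in a deep lake. Let $\mathrm{Ra}_0(k)$ be the neutral curve of the state $S=e^{-y}$. Choose a wavenumber $k_0$ such that $\mathrm{Ra}_0(k)>\mathrm{Ra}_0(k_0)$ for all $k>k_0$. Every value on the neutral curve, including $\mathrm{Ra_c}$, is attained at such a wavenumber (Appendix C).

Take three wavevectors of length $k_0$ that sum to zero, and put $f=\sum_{i=1}^3\cos(\mathbf k_i\cdot\mathbf x)$. This function equals $3$ at the center of each hexagonal cell and is at most $-1$ along all the cell edges.

**Result 4.** *For small $|\varepsilon|$, Eq. (1) has exact steady hexagonal solutions with*

$$
S=e^{-y}+\varepsilon e^{-y/2}\psi(y)f+O(\varepsilon^2),\qquad J=\varepsilon\,\psi'(0)f+O(\varepsilon^2),
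$$

$$
\frac{\mathrm{Ra}}{\mathrm{Ra}_0(k_0)}=1-q\varepsilon+O(\varepsilon^2),\qquad
q=\frac{\int_0^\infty V\psi^2\,dy}{2\int_0^\infty e^{-y/2}V\psi\,dy}>0. \tag{18}
$$

*Here $\psi>0$ is the neutral eigenfunction, with $\psi'(0)>0$, and $V=k_0^2(k_0^2-\partial_y^2)^{-1}(e^{-y/2}\psi)>0$.*

The proof is in Appendix C. For $\varepsilon<0$ the brine sinks along the cell edges, and precipitation is enhanced along the entire honeycomb. These are steady salt polygons, and they lie on the supercritical side of the neutral curve.

For $\varepsilon>0$ the brine sinks at the cell centers, which would build isolated mounds. It is these solutions that extend below the neutral curve. The same polarity is preferred in internally heated fluid layers [15].

Because $q\ne0$, the standard amplitude equations for hexagons [16] apply. They give growth rates $-\sigma,\,2\sigma,\,2\sigma,\,3\sigma$ and two neutral translations, to leading order in the linear growth rate $\sigma$. The honeycomb thus has three unstable directions near onset, and the mounds have one. The networks simulated at $\mathrm{Ra}=100$ in Ref. [1] cannot be inferred from the condition $\mathrm{Ra}>\mathrm{Ra_c}$ alone.

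## IV. Consequences for field sites

### A. Crust growth and salinity contrast

Let $c_0$ and $c_{\rm sat}$ be the salt concentrations of the reservoir and of saturated brine. The mean mass flux into the crust is $E\,[c_0-(c_{\rm sat}-c_0)F]$. In a deep lake it is exactly $Ec_0$, independent of permeability. At any depth, a crust can last only if

$$
1+F\le\frac{c_{\rm sat}}{c_{\rm sat}-c_0}. \tag{19}
$$

For Owens Lake, the data of Ref. [1] give $L\simeq15$ cm, $c_{\rm sat}=316\ \mathrm{kg\,m^{-3}}$ and $c_0\lesssim125\ \mathrm{kg\,m^{-3}}$. We take $h=10^3$, or 150 m, and $k_*=1$, which includes all wavelengths above about a meter. Equations (15) and (19) then give

$$
C\lesssim5\,\mathrm{Ra}^{-1/2}.
$$

The contrast can be at most about 8% of the full salinity range at the median $\mathrm{Ra}=3700$. At the most permeable sites, where $\mathrm{Ra}\approx10^5$, the limit is 1.6%.

This prediction can be tested by trenching. A larger persistent contrast beneath a lasting crust would mean that the permeability has been overestimated, or that Eq. (1) omits an important process.

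### B. Pattern length scale and remaining challenges

By Result 2, the depth beyond which a flow of given size is forced towards zero flux is $\mathrm{Ra}/a^2$. For $\mathrm{Ra}=100$ and $a\approx1$ this is ten times the standard depth simulated in Ref. [1]. For $\mathrm{Ra}=3700$ and $a=a_c$ it is about a kilometer. Agreement between $h=10$ and $h=20$ therefore does not show that the deep limit has been reached.

Several questions remain open.

- We do not derive the observed polygon diameter. The wavenumber $a$ includes small plumes, and our bounds neither establish nor exclude a near-surface spectral peak at $a_c$. They limit the salinity contrast that such a peak can carry.
- We have not proved that Eq. (12) is attained. Formally, columnar flow of the heat-exchanger type [17] has mean gradient $a^2/\mathrm{Ra}$ and hence $M\simeq\mathrm{Ra}/(2a^2)$, which suggests that the coefficient is optimal.
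- Result 4 is local and does not follow the hexagons to large amplitude. We have not been able to consult Ref. [7] in full, and claim the closed form and proof of the sign of $q$, rather than its first observation.

## V. Discussion and Conclusion

We have proved the deep-lake limit on which the convective theory of salt polygons relies. Plumes remain confined, the mean salinity flux vanishes, and the crust receives exactly the salt delivered by the groundwater. We have also proved that the model has steady solutions with closed networks of enhanced precipitation.

The same analysis limits how shallow simulations can be extrapolated to the field. At large Ra and fixed depth, cells that keep their size and contrast carry a flux proportional to Ra. They dissolve the crust, and the flow has a root-mean-square wavenumber of order $(\mathrm{Ra}/h)^{1/2}$. Beneath a lasting crust, the polygon-scale contrast must instead fall as $\mathrm{Ra}^{-1/2}$, up to a logarithm. A convective explanation of the meter scale at the most permeable sites has to work within this weak-contrast regime.

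## Appendix A: Solutions and time averages

We take smooth initial data compatible with the boundary conditions, with $0\le S\le1$. When $h=\infty$, the data and their derivatives are assumed to decay at least as fast as $e^{-y/2}$.

Global existence follows by a standard iteration. Let $S_{n+1}$ solve the linear transport equation with the velocity generated by $S_n$. The maximum principle gives $0\le S_{n+1}\le1$. For $\zeta_n=S_n-S_{n-1}$, Eq. (3) gives, in $L^2$ norms,

$$
\tfrac12\tfrac{d}{dt}\|\zeta_{n+1}\|^2+\|\nabla\zeta_{n+1}\|^2\le\mathrm{Ra}\,\|\zeta_n\|\,\|\nabla\zeta_{n+1}\|.
$$

Thus $\frac{d}{dt}\|\zeta_{n+1}\|^2\le\frac12\mathrm{Ra}^2\|\zeta_n\|^2$, and the iteration converges on every finite time interval. The same estimate gives uniqueness.

The Darcy projection is bounded on $L^r$ for $2\le r<\infty$. Parabolic regularity therefore makes the solution classical, with $\mathbf u$ bounded on finite time intervals. For large $K$, multiples of $e^{Kt-y/2}$ are supersolutions. Hence $S$, and by local estimates $\nabla S$, decay at least as fast as $e^{-y/2}$. This justifies the integrations by parts.

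If an ordinary time average does not converge, $[\![g]\!]$ denotes a fixed generalized (Banach) limit of $T^{-1}\int_0^Tg\,dt$. This operation is linear and positive, and it annihilates derivatives of bounded functions. All the averages that we use are finite. For $h<\infty$ this follows from Eqs. (4) and (5) and $\int v\theta\le\mathrm{Ra}\,h$. For $h=\infty$ it follows from the same budgets and Eq. (6).

## Appendix B: Confinement of the plumes

Put $\gamma=1/\ell$, so that $\gamma<1/2$ and $\gamma<k_0/2$. Define

$$
g(S)=S+\tfrac12S^2,\qquad I=\int e^{\gamma y}g(S).
$$

Multiplying Eq. (1) by $e^{\gamma y}(1+S)$ and integrating gives

$$
\dot I=2(1-j)-e^{\gamma h}b-\tfrac32(1-\gamma)-\gamma(1-\gamma)I+P,
$$

$$
P=\gamma\int e^{\gamma y}v\,g(S)-\int e^{\gamma y}|\nabla S|^2 .
$$

The unknown surface flux cancels from $H=I-2m$. By Eq. (4),

$$
\dot H=\tfrac12(1+3\gamma)-\gamma(1-\gamma)I-(e^{\gamma h}-2)\,b+P. \tag{B1}
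$$

We next show that $P\le0$. Write $\|w\|_\gamma^2=\int e^{\gamma y}w^2$. The Dirichlet Green function of Eq. (2) is bounded by the free-space one, so

$$
|v_{\mathbf k}(y)|\le\mathrm{Ra}\int_0^h\frac k2\,e^{-k|y-y'|}\,|\theta_{\mathbf k}(y')|\,dy'.
$$

The kernel $\frac k2e^{-k|z|+\gamma z/2}$ has integral $(1-\gamma^2/4k^2)^{-1}$. Young's convolution inequality then gives

$$
\|v\|_\gamma\le\frac{\mathrm{Ra}}{1-\gamma^2/4k_0^2}\,\|\theta\|_\gamma .
$$

Since $\langle v\rangle=0$ and $|g'|\le2$, we have $\langle v\,g(S)\rangle\le2\langle|v||\theta|\rangle$. The horizontal Poincaré inequality now gives

$$
\gamma\int e^{\gamma y}v\,g(S)\le\frac{2\gamma\beta}{1-\gamma^2/4k_0^2}\,\|\nabla_\perp S\|_\gamma^2 .
$$

The prefactor is at most one, because $1-2\gamma\beta=\gamma(2+2/k_0)\ge\gamma^2/4k_0^2$. Hence $P\le0$, and

$$
\dot H\le\tfrac54-\tfrac\gamma2I-(e^{\gamma h}-2)\,b. \tag{B2}
$$

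We have $H\le I$, $b\ge0$ and $e^{\gamma h}>2$. Integrating Eq. (B2) therefore gives $H(t)\le\frac52\ell+I(0)e^{-t/2\ell}$.

Splitting the inventory at the depth where $e^{\gamma y}=4$ gives $m\le\ell\ln4+I/4$. It follows that

$$
I\le2H+4\ell\ln4\le11\ell+2I(0)e^{-t/2\ell}.
$$

Since $S\le g(S)\le\frac32S$, this proves Eq. (6).

In a deep lake $m$ is thus bounded, and $\int_0^Tj\,dt=m(0)-m(T)$. At finite depth, averaging Eq. (B2) and using $[\![b]\!]=F$ proves Eq. (7).

Finally, suppose that the evaporation rate is $1+e(\mathbf x,t)$, with $\langle e\rangle=0$ and $\langle e^2\rangle\le e_0^2$. This adds a potential flow whose vertical component has root-mean-square value at most $e_0e^{-k_0y}$. It contributes no boundary term, since $S=1$ and $\langle e\rangle=0$ at the surface. The standard deviation of $g(S)$ is at most $3/4$, so the extra term in $P$ is at most

$$
\tfrac34e_0\,\frac{\gamma}{k_0-\gamma}\le\tfrac34e_0 .
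$$

Equation (B2) then holds with $\frac54+\frac34e_0$ in place of $\frac54$. For classical solutions, confinement and the vanishing of the deep-lake flux follow as before, whatever feedback law determines $e$.

## Appendix C: Hexagonal solutions

Set $S=e^{-y}+e^{-y/2}\phi$. This substitution is known to symmetrize the linear problem (see Ref. [5] and references therein). Write $\mathbf u=\mathrm{Ra}\,\tilde{\mathbf u}$ and $\tilde v=K(e^{-y/2}\phi)$. Here $K$ acts on each mode as $k^2(k^2-\partial_y^2)^{-1}$, with a Dirichlet condition at $y=0$. Equation (1) becomes

$$
\phi_t=-A\phi+\mathrm{Ra}\,B\phi-\mathrm{Ra}\,Q(\phi), \tag{C1}
$$

$$
A=-\nabla^2+\tfrac14,\qquad B=e^{-y/2}Ke^{-y/2},\qquad Q(\phi)=\tilde{\mathbf u}\cdot\nabla\phi-\tfrac12\tilde v\phi .
$$

Let $X=H^2\cap H_0^1$ on the periodic half-space. The operator $A:X\to L^2$ is an isomorphism. The operator $B:X\to L^2$ is symmetric, and it is compact because of its decaying weight. The quadratic map $Q:X\to L^2$ is bounded, since $\tilde{\mathbf u}\in H^2\subset L^\infty$. By incompressibility,

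$$
\int\phi\,Q(\phi)=-\tfrac12\int\tilde v\,\phi^2. \tag{C2}
$$

At each wavenumber $k>0$, the operator $A^{-1}B$ is compact, is self-adjoint in the inner product defined by $A$, and has a positive kernel. By the Perron–Frobenius theorem its largest eigenvalue, $1/\mathrm{Ra}_0(k)$, is simple and has a positive eigenfunction $\psi$. The Green function of $A$ gives

$$
\psi'(0)=\mathrm{Ra}_0\int_0^\infty e^{-y\sqrt{k^2+1/4}}\,B\psi\,dy>0 .
$$

The function $\mathrm{Ra}_0$ is continuous, and $\mathrm{Ra}_0(k)>k^2$ because $\|B\|\le1$. Each of its values is therefore attained at a largest wavenumber, which satisfies the hypothesis on $k_0$.

Now restrict Eq. (C1) to functions with full hexagonal symmetry, and write $\mathrm{Ra}_0=\mathrm{Ra}_0(k_0)$. The horizontal mean and all higher harmonics are stable. Thus $A-\mathrm{Ra}_0B$ is a Fredholm operator of index zero whose kernel is spanned by $\phi_0=\psi f$. Its range is the orthogonal complement of $\phi_0$, and $\int\phi_0B\phi_0>0$, so $B\phi_0$ lies outside that range.

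These are the hypotheses of the Crandall–Rabinowitz theorem on bifurcation from a simple eigenvalue [18]. It provides a smooth curve of steady solutions $\phi=\varepsilon\phi_0+O(\varepsilon^2)$ in $X$, along which $\mathrm{Ra}=\mathrm{Ra}_0+O(\varepsilon)$.

Projecting the steady equation onto $\phi_0$ gives

$$
(\mathrm{Ra}-\mathrm{Ra}_0)\int\phi_0B\phi=\mathrm{Ra}\int\phi_0\,Q(\phi).
$$

At leading order $\tilde v=\varepsilon Vf$. Using Eq. (C2),

$$
(\mathrm{Ra}-\mathrm{Ra}_0)\,\varepsilon\,\langle f^2\rangle\!\int_0^\infty\! e^{-y/2}V\psi\,dy
=-\tfrac12\mathrm{Ra}_0\,\varepsilon^2\langle f^3\rangle\!\int_0^\infty\! V\psi^2\,dy+O(\varepsilon^3).
$$

Since $\langle f^2\rangle=\langle f^3\rangle=3/2$, this is Eq. (18).

Lastly, $A(\phi-\varepsilon\phi_0)=O(\varepsilon^2)$ in $L^2\cap L^6$. Elliptic estimates make the remainder $O(\varepsilon^2)$ in $C^1$ up to the surface. As $J=\phi_y|_{y=0}$, the stated expansion of the flux holds uniformly.
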